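\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Exact channel decomposition of fractional positional jumps in tilted periodic double-well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the rates of positional jumps depend on the jump length for a damped Brownian particle in a tilted periodic potential with two or more wells per period. For every damping, temperature and tilt, we prove that the rate of jumps from a well of type $X$ to a well of type $Y$ lying $j$ periods ahead is a sum of geometric channels, $\sum_i a_i^Xb_i^Y\mu_i^j$, apart from a possible excess in the shortest jump. The ratios $\mu_i$ are real and common to all types of jumps. Each amplitude is a product of a nonnegative escape factor and a nonnegative retrapping factor. Fractional jumps, previously computed numerically at selected parameters, therefore occur at every order and follow the same law as integer jumps. Within each family the rates are decreasing and log-convex, even when a running state exists. In the master equation description the law gives a lower bound on the Fano factor, which reproduces the plateaus at $1/2$ and $1$ and the onset of the switching peak. The proof counts sign changes in phase space and involves no high-barrier or weak-damping approximation.
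\end{abstract}

\maketitle

\section{Introduction}

Thermally activated motion along a tilted washboard governs the phase of a current-biased Josephson junction, the hopping of atoms on surfaces and many other transport processes~\cite{Risken}. Unless the damping is strong, a particle that leaves one well may fly over several maxima before it is caught again. For one well per period, the rates of such multiple jumps are known asymptotically for high barriers and weak damping~\cite{Melnikov}. They have also been computed numerically~\cite{Ferrando,Zonda15} and used as input for counting statistics and random-walk models~\cite{Golubev,Dechant}.

The problem is richer for the potential
\begin{equation}
U(\varphi)=-i_b\varphi+U_0(\varphi),\quad
U_0=-\alpha\cos\varphi+\tfrac12\cos2\varphi,
\label{eq:U}
\end{equation}
which can have two wells, $A$ and $B$, in each period. It describes $\varphi$ junctions~\cite{Sickinger}, where the well that finally captures the particle can depend very sensitively on the damping~\cite{Goldobin}.

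\v{Z}onda, Belzig, Goldobin and Novotn\'y~\cite{Zonda24} combined matrix continued fractions with a two-state master equation to compute the rates $\Gamma^{A}_n$ and $\Gamma^{B}_n$ of jumps over $n$ maxima in this potential. They identified \emph{fractional} jumps, those with odd $n$, whose rates can differ by orders of magnitude. They found inversions such as $\Gamma^A_3>\Gamma^A_2$ and $\Gamma^B_2>\Gamma^B_1$, and observed that a single-well model often suffices. These findings are numerical and concern selected low-temperature parameters. To our knowledge, no exact law for the length dependence of the rates is known, even for a single well per period.

The closest exact results concern processes without a potential. Kwa\'snicki showed that the trace of a shift-invariant diffusion on the boundary of a half-plane has completely monotone jumps~\cite{Kwasnicki}, a class introduced by Rogers~\cite{Rogers}. Recent work describes the first-passage locations of such diffusions and of their lattice analogs~\cite{Wszola,Kwasnicki26}. Fomin proved that hitting probabilities between boundary arcs of a planar domain are totally positive~\cite{Fomin}. These results do not apply here. The potential breaks continuous shift invariance, and the wells lie inside the phase plane. A trajectory can overshoot a well and return to it from below, which spoils the ordering that Fomin's argument needs.

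Here we obtain an exact law at all parameters. In Sec.~\ref{sec:methods} we define the rates, adapt the sign counting of Gantmacher and Krein~\cite{GK} to a phase-space lattice, and introduce a transfer operator. In Sec.~\ref{sec:law} we prove the channel decomposition. Its consequences for fractional jumps and for the Fano factor follow in Secs.~\ref{sec:frac} and~\ref{sec:fano}.

One consequence can be stated at once. In each channel the double-well character of a jump resides entirely in its two ends. The dependence on the length is the same for fractional and integer jumps.

\section{Model and Methods}
\label{sec:methods}

\subsection{Model and jump rates}

We study the Langevin equations
\begin{equation}
d\varphi=v\,d\tau,\quad
dv=-(\gamma v+U')\,d\tau+\sqrt{2\gamma\Theta}\,dW,
\label{eq:L}
\end{equation}
where $W$ is a Wiener process. The damping $\gamma>0$, the temperature $\Theta>0$ and the tilt $i_b$ are arbitrary, and $U_0$ may be any real-analytic $2\pi$-periodic function. The backward generator is
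\[
L=v\partial_\varphi-(\gamma v+U')\partial_v+\gamma\Theta\partial_v^2 .
\]

We regard the particle as caught when it has a turning point near the bottom of a well. Accordingly, a \emph{trap} is a closed segment of the axis $v=0$ with positive length. We fix finitely many disjoint traps per period and call them types $X,Y,\dots$. Their widths and positions are arbitrary. The copy of $X$ in the cell $2\pi m<\varphi<2\pi(m+1)$ is denoted by $X_m$. We shift the origin so that all traps are farther than some $\delta>0$ from the cell boundaries. For the double well there are two types, with $A$ to the left of $B$.

As in milestoning~\cite{Schutte}, the particle carries the label of the last trap it touched, and a jump is a change of label. Let $\Gamma^{XY}_j$ be the stationary number of jumps $X_m\to Y_{m+j}$ per unit time spent with a label of type $X$. Forward jumps have $j\ge j_0$, where $j_0=0$ if $Y_0$ lies to the right of $X_0$, and $j_0=1$ otherwise. In the notation of Ref.~\cite{Zonda24},
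\begin{equation}
\begin{aligned}
\Gamma^A_{2j}&=\Gamma^{AA}_j,&\quad \Gamma^A_{2j+1}&=\Gamma^{AB}_j,\\
\Gamma^B_{2j}&=\Gamma^{BB}_j,& \Gamma^B_{2j-1}&=\Gamma^{BA}_j .
\end{aligned}
\label{eq:dict}
\end{equation}
When the jumps obey the Markovian master equation assumed there, these are its rates. The definition itself needs no such assumption. We treat only forward jumps, since the reflection $(\varphi,v)\to(-\varphi,-v)$ turns backward jumps into forward jumps of another model in the same class.

The total rate $\Gamma^X$ of jumps out of $X$ is finite, because the traps are separated and $\langle|v|\rangle<\infty$. By the strong Markov property,
\begin{equation}
\Gamma^{XY}_j=\Gamma^X q_X(Y_j).
\label{eq:rate}
\end{equation}
Here $q_X(Y_j)$ is the probability that $Y_j$ is the first trap other than $X_0$ to be touched, when the particle starts on $X_0$ with the stationary distribution of arrival points. For a point $w=(\varphi,v)$ off the traps, $q_w(Y_j)$ is the probability that $Y_j$ is the first trap touched. In both cases $T$ denotes the time of that first touch.

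We use four standard properties of Eq.~\eqref{eq:L}.

(a) $L$ is hypoelliptic~\cite{Hormander67}. Locally bounded expectations of exit values, such as $q_w(Y_j)$, are smooth solutions of $Lu=0$. A locally bounded family of solutions is locally equicontinuous.

(b) With positive probability the particle stays close to any prescribed smooth path with $v=\dot\varphi$~\cite{SV}. In particular, all the rates are positive.

(c) For initial velocity $v_0$, $\mathrm{Prob}(T>\tau)\le C(1+v_0^2)e^{-c\tau}$. This follows from (b) and $Lv^2\le C-\gamma v^2$, applied on a cylinder of circumference $4\pi$~\cite{MT}. The difference $v(\tau)-v_0e^{-\gamma\tau}$ is a bounded term plus an Ornstein--Uhlenbeck process. Let $\Xi$ be the supremum of its modulus up to time $T$. Splitting time into unit intervals and using the Cauchy--Schwarz inequality gives, for every $\beta>0$,
\begin{equation}
\E\big[(1+T)e^{\beta\Xi}\big]\le C_\beta(1+|v_0|).
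\label{eq:mom}
\end{equation}

(d) Almost surely, at time $T$ the particle is at an interior point of a trap, and $v$ takes both signs immediately afterwards. By Girsanov's theorem this reduces to Brownian motion and its time integral, a pair that does not hit points~\cite{McKean}.

Finally, a \emph{moment sequence} is a sequence $c_j=\int_{[0,1]}\mu^j\rho(d\mu)$, $j\ge0$, with a finite measure $\rho\ge0$. Nonnegative mixtures and finite pointwise limits of moment sequences are moment sequences~\cite{Widder}. If $\sum_jc_jz^j=\int\rho(d\mu)/(1-\mu z)$ continues meromorphically to the whole plane, Stieltjes inversion shows that $\rho$ consists of atoms which can accumulate only at $0$. The poles are then simple, and the coefficient of $(1-\mu z)^{-1}$ is $\rho(\{\mu\})\ge0$.

\subsection{Sign changes on a phase-space lattice}

We first analyze a discrete upper half-plane with columns $x\in\mathbb Z$ and rows $k=1,\dots,M$. For a function $u$ on it, let $u_x\in\mathbb R^M$ be its $x$th column, and define
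\begin{equation}
(\cH u)_x=J_xu_x-D_xu_{x+1}-e_1\sum_{y\le x}R_{xy}\,u_y(1).
\label{eq:H}
\end{equation}
The matrix $J_x$ is tridiagonal, with strictly negative entries next to the diagonal. The matrix $D_x$ is diagonal with positive entries, $e_1$ is the first unit vector, and $R_{xy}\ge0$. All coefficients are invariant under a shift by $N$ columns, and all row sums of $\cH$ are at least $\kappa>0$. The three terms will describe velocity diffusion, motion to the right, and excursions through $v\le0$.

We can write $\cH=\Lambda(1-P)$ with a constant $\Lambda$ and a matrix $P\ge0$ whose row sums are at most $1-\kappa/\Lambda$. The Neumann series shows that $\cG=\cH^{-1}$ is nonnegative, and so is the inverse of every principal submatrix of $J_x$. It also gives a \emph{maximum principle}: if $h\ge0$ is bounded for $x\le x_0$, $h_{x_0}=0$, and $\cH h\le0$ for $x<x_0$, then $h=0$ for $x\le x_0$. The same holds to the right of $x_0$ for summable $h$ with $h\cH\le0$.

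A \emph{mode} is a nonzero real solution of $\cH u=0$ with $u_{x-N}=\mu u_x$ and $0<\mu<1$. An \emph{adjoint mode} is a nonzero real solution of $p\cH=0$ with $p_{x+N}=\mu p_x$. For $\xi\in\mathbb R^M$, let $Z(\xi)$ be the number of sign changes in $(1,\xi(1),\dots,\xi(M))$, with zeros omitted.

\medskip\noindent\textbf{Lemma 1.} \emph{If a mode or adjoint mode is nonnegative on the first row, it is strictly positive there, and every zero in a column lies between two entries of opposite sign.}

\smallskip\noindent\emph{Proof.} Write the equation as $J_xu_x=g_x$, where $g_x=D_xu_{x+1}+r_xe_1$ and $r_x\ge0$. Since $u_{x+1}(1)\ge0$, we have $Z(g_x)=Z(u_{x+1})$.

Call a maximal block of consecutive entries of $u_x$ with one strict sign a run. The neighbors of a positive run $I$ are nonpositive, so $u_x\le(J_x|_I)^{-1}g_x$ on $I$. Hence $g_x$ has a positive entry in $I$. Likewise it has a negative entry in each negative run. Thus $Z(u_x)\le Z(g_x)$, and periodicity forces
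\begin{equation}
Z(u_x)=Z(g_x)=Z(u_{x+1})\quad\text{for all }x.
\label{eq:Z}
\end{equation}

Next we show that the lowest nonzero entry of every column is positive. Let $n_x$ be the first row in which $u_x<0$, with $n_x=M+1$ if there is none. Let $h_x$ equal $u_x$ below this row and vanish elsewhere.

For $k<n_x$ we have $u_{x+1}(k)\le h_{x+1}(k)$. Otherwise $g_x$ would be negative in row $n_{x+1}<k$ and positive in row $k$, before repeating the signs of all runs of $u_x$ from row $n_x$ upward. That would give $Z(g_x)\ge Z(u_x)+2$. Moreover, $(J_xh_x)(k)\le(J_xu_x)(k)$ for $k<n_x$, and $h=u$ on the first row. Therefore $\cH h\le0$ at all sites with $k<n_x$. At the other sites $h$ vanishes and the inequality is immediate.

If $h_{x_0}=0$, the maximum principle makes the first row of $u$ vanish for $x\le x_0$, and hence for all $x$. The equation in row $k$ then forces row $k+1$ to vanish for $k=1,2,\dots$, so $u=0$. This contradiction shows that $h_x\ne0$ for every $x$.

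Finally, take a maximal block of zeros in $u_x$. At a zero, $g_x$ is a combination of the neighboring entries of $u_x$ with negative coefficients. If the block starts in row $1$, then $g_x$ is negative at its top, which gives $g_x$ two extra sign changes. If it ends in row $M$, it gives one. An interior block gives two, unless it is a single zero between opposite signs. Equation~\eqref{eq:Z} excludes all but this last case.

For an adjoint mode, transpose and reflect $x\to-x$. The same argument applies, with the second form of the maximum principle. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{There are $M$ modes $u^i$ with distinct ratios $\mu_i$, and adjoint modes $p^i$ with the same ratios, all positive on the first row, such that}
\begin{equation}
\cG(w,w')=\sum_{i=1}^Mu^i(w)\,p^i(w')
\label{eq:G}
\end{equation}
\emph{whenever the site $w$ is not to the right of $w'$.}

\smallskip\noindent\emph{Proof.} Given $\xi\in\mathbb R^M$, let $u$ be the unique bounded solution of $\cH u=0$ on $x<N$ with $u_N=\xi$. Set $\mathsf K\xi=u_0$. The matrix $\mathsf K$ depends continuously on $\cH$ and has norm less than one in the maximum norm. It is invertible: if $u_0=0$, then $u=0$ for $x\le0$, and Eq.~\eqref{eq:H} determines each further column from those on its left. Real eigenvectors of $\mathsf K$ with positive eigenvalues correspond exactly to modes.

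Consider $\cH_t=(1-t)\cH_0+t\cH$ for $0\le t\le1$. In $\cH_0$ we take $R=0$, $D_x=1$ and $J_x=J$, with $4$ on the diagonal and $-1$ next to it. Every $\cH_t$ has the form~\eqref{eq:H}. At $t=0$ the modes are $u^i_x=\lambda_i^x\xi_i$, where $\xi_i(k)=\sin[\pi ik/(M+1)]$ and $\lambda_i>1$ are the distinct eigenvalues of $J$. They are positive on the first row, and $Z(u^i_x)=i-1$.

Let $\mathcal T$ be the set of $t$ for which there are $M$ modes with distinct ratios, positive first rows and $Z=0,\dots,M-1$. By Lemma~1, the value of $Z$ for such a mode is unchanged by small perturbations. Simple real eigenvalues remain simple and real, so $\mathcal T$ is open.

To see that $\mathcal T$ is closed, normalize the modes and pass to a convergent subsequence. The limits are modes, because $\mathsf K$ is invertible with norm less than one, and their first rows are nonnegative. By Lemma~1 these rows are positive and the values of $Z$ are retained. No two limits are therefore proportional. Suppose that two of them, $u$ and $u'$, had the same ratio. The sequence $u_x(1)/u'_x(1)$ would be periodic and would attain its minimum $c$. Then $u-cu'$ would be a mode whose first row is nonnegative and contains a zero, contrary to Lemma~1. Hence $\mathcal T=[0,1]$.

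Let $w'$ lie in column $y$. The function $\cG(\cdot,w')$ is bounded and solves the homogeneous equation for $x<y$. On $x\le y$ it is thus a unique combination of the modes, which defines the coefficients $p^i(w')$ in Eq.~\eqref{eq:G}. Periodicity gives $p^i_{y+N}=\mu_ip^i_y$. The identity $\cG\cH=1$, with $w$ far to the left, gives $p^i\cH=0$.

No $p^i$ vanishes identically, because the diagonal block $\cG_{yy}$ is invertible. Indeed, if $\cG_{yy}\xi=0$ for a vector $\xi$ supported in column $y$, then the bounded function $\cG\xi$ vanishes on that column and solves the homogeneous equation elsewhere. It is therefore zero, and so is $\xi$.

With the normalization $u^i_0(1)=1$, the $p^i$ depend continuously on $t$. At $t=0$ we have $\cG_{xy}=J^{-(y-x+1)}$ for $x\le y$. Since $J$ is symmetric, $p^i_y(1)=\lambda_i^{-y-1}\xi_i(1)^2/|\xi_i|^2>0$. Positivity of the first row of $p^i$ is an open condition in $t$, and it is closed by Lemma~1. It therefore holds at $t=1$. $\square$

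\medskip
We now restore the lower half-plane. Consider a continuous-time Markov chain, possibly with killing, on $\mathbb Z\times\{-M,\dots,M\}$. Assume that it is invariant under a shift by $N$ columns and has two properties.

(i) From $(x,k)$ with $k\ge1$ it moves only to $(x+1,k)$ and to the existing neighbors $(x,k\pm1)$, all with positive rates.

(ii) From a site with $k\le0$ it never moves to the right, and it enters the upper rows only by a step $(x,0)\to(x,1)$.

Let $G(w,w')$ be the mean time spent at $w'$ when starting from $w$, and assume it is finite.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $w$ lie in a row $k\le1$, and let $w'$ lie in a row $k'\le0$ strictly to the right of $w$. Then $G(w,w'+jN)$, $j\ge0$, is a moment sequence, where $w'+jN$ is $w'$ shifted by $jN$ columns.}

\smallskip\noindent\emph{Proof.} Add killing at rate $\kappa$ on the upper rows, and watch the chain only while it is there. The watched chain has a generator $-\cH$ of the form~\eqref{eq:H}, with $R_{xy}$ the rate of leaving row $1$ downward in column $x$ and returning in column $y$.

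By (ii), a path from $w$ to $w'$ must visit the upper rows. Its first such visit is to row $1$, not to the right of $w$. Its last is to row $1$, not to the left of $w'$. Splitting the path at these visits expresses $G(w,w'+jN)$ as a sum of terms $\cG\big((y,1),(y'+jN,1)\big)$ with $y<y'$. The weights are nonnegative and independent of $j$. By Lemma~2 each term is a positive combination of the sequences $\mu_i^j$. Now let $\kappa\to0$ and use monotone convergence. $\square$

\medskip
Lemma~3 permits arbitrary leftward moves in the lower half-plane. This freedom will give the factorization of the amplitudes.

\subsection{Transfer operator}

Return to Eq.~\eqref{eq:L}. For a particle starting at $(0,v_0)$ with $v_0\ge0$, let $\tau_*$ be the first passage time to $\varphi=2\pi$. Define
\begin{equation}
(Kf)(v_0)=\E\big[f(v(\tau_*));\ \tau_*<T\big]
\end{equation}
on the space $\mathcal B_\beta$ of continuous functions on $[0,\infty)$ with finite norm $\sup_v e^{-\beta v}|f(v)|$, where $\beta>0$.

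\medskip\noindent\textbf{Lemma 4.} \emph{$K$ is bounded on $\mathcal B_\beta$, and $(1-zK)^{-1}$ is meromorphic for $|z|<e^{2\pi\gamma\beta}/3$.}

\smallskip\noindent\emph{Proof.} Integrating Eq.~\eqref{eq:L} gives
\[
v(\tau_*)-v_0=-2\pi\gamma-\int_0^{\tau_*}U'd\tau+\sqrt{2\gamma\Theta}\,W(\tau_*).
\]
For a small enough $\eta>0$, the event $\tau_*\le\eta$ therefore contributes at most $2e^{-2\pi\gamma\beta}$ to $\E[e^{\beta(v(\tau_*)-v_0)};\tau_*<T]$. On the remaining event we use $v(\tau_*)-v_0\le\Xi$. The probability of $\tau_*>\eta$ has a Gaussian bound in $v_0$. By Eq.~\eqref{eq:mom} and the Cauchy--Schwarz inequality, this contribution is bounded and tends to zero as $v_0\to\infty$.

Write $K=\chi K+(1-\chi)K$, with a continuous cutoff $\chi(v_0)$ of compact support that equals one on a long enough interval. The second term has norm at most $3e^{-2\pi\gamma\beta}$. The first is compact by (a). The analytic Fredholm theorem gives the claim. $\square$

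\medskip
Let $g_Y(v)=q_{(0,v)}(Y_0)$, so that $q_{(0,v)}(Y_j)=(K^jg_Y)(v)$ for $j\ge0$. For $w$ in the strip $-\delta<\varphi<0$, let $\Phi_w(f)$ be the expectation of $f(v)$ at the first passage to $\varphi=0$, on the event that no trap was touched before. Then
\begin{equation}
q_w(Y_j)=\Phi_w(K^jg_Y),\qquad j\ge0.
\label{eq:qw}
\end{equation}

For a start on $X_0$, call the first passage to $\varphi=2\pi$ an attempt. A further attempt is the next such passage after a return to $X_0$. Let $\Phi_X(f)$ be the expected sum of $f(v)$ over all attempts before $T$. Then
\begin{equation}
q_X(Y_j)=\Phi_X(K^{j-1}g_Y),\qquad j\ge1.
\label{eq:qX}
\end{equation}
There are at most $T\Xi/\delta$ attempts, so Eq.~\eqref{eq:mom} shows that $\Phi_X$, like $\Phi_w$, is bounded on every $\mathcal B_\beta$. By (b), $\Phi_X(f)>0$ for every nonzero $f\ge0$ in $\mathcal B_\beta$.

\section{Results}

\subsection{Exact form of the rates}
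\label{sec:law}

\noindent\textbf{Theorem.} \emph{For every $\gamma>0$, $\Theta>0$ and $i_b$ there are numbers $1>\mu_1>\mu_2>\dots>0$, finite in number or tending to zero, and numbers $a_i^X,b_i^Y,\epsilon^{XY}\ge0$, such that}
\begin{equation}
\Gamma^{XY}_j=\sum_i a_i^X\,b_i^Y\,\mu_i^{\,j}+\epsilon^{XY}\delta_{j,j_0}
\label{eq:main}
\end{equation}
\emph{for all types $X,Y$ and all $j\ge j_0$. Moreover, $a_1^X>0$ and $b_1^Y>0$ for all $X$ and $Y$.}

\medskip
The proof has four steps.

\subsubsection{Positivity}

We approximate Eq.~\eqref{eq:L} by a chain on the grid $(\varphi,v)=(x,k)\Delta$, with $\Delta=2\pi/N$ and $|k|\le M=N^2$. It steps horizontally in the direction of $v$ at rate $|k|$. It steps up or down at rates $\gamma\Theta/\Delta^2+F^\pm/\Delta$, where $F^\pm\ge0$ are the positive and negative parts of $-\gamma v-U'$. Steps beyond $|k|=M$ are suppressed.

The drift and covariance converge locally uniformly to those of Eq.~\eqref{eq:L}, and the step size tends to zero. Hence the chain converges in law to the diffusion~\cite[Chap.~7]{EK}. The chain cannot change the sign of $v$ without visiting the axis. By (d), the probability that a given trap is touched first therefore converges as well.

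At each trap site, replace all moves by killing at unit rate. The chain satisfies (i) and (ii), and the probability of ending at a trap site equals the mean time spent there. By Lemma~3, the lattice probabilities $q_w(Y_j)$ form a moment sequence for every $w$ in a row $k\le1$, beginning with the first copy of $Y$ to the right of $w$.

For a start on $X_0$, split the path at its last visit to $X_0$. This writes the jump probability as a nonnegative, $j$-independent combination of the $q_w(Y_j)$, with $w$ directly above or below $X_0$. Letting $N\to\infty$ and averaging over the starting point, we obtain
\begin{equation}
q_X(Y_j)=\int_{[0,1]}\mu^{j-j_0}\rho^{XY}(d\mu),\qquad j\ge j_0,
\label{eq:rho}
\end{equation}
with $\rho^{XY}\ge0$. In the same way $q_w(Y_j)$, $j\ge0$, is a moment sequence for each $w$ in the half-strip
\[
\Omega=\{-\delta<\varphi<0,\ v<0\}.
\]
These sequences are summable, so the measures have no mass at $\mu=1$.

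\subsubsection{Discreteness}

By Eqs.~\eqref{eq:qw} and~\eqref{eq:qX} and Lemma~4, with $\beta$ arbitrarily large, the generating functions of all these sequences are meromorphic in the whole plane. The measures therefore consist of atoms that accumulate at most at $0$. Let $\mu_1>\mu_2>\dots$ list the positive atoms of all the $\rho^{XY}$. An atom at $0$ affects only $j=j_0$ and gives $\epsilon^{XY}$.

Fix $\mu=\mu_i$, and choose $\beta$ so that Lemma~4 covers $z=1/\mu$. Let $f_Y\in\mathcal B_\beta$ be the coefficient of $(1-\mu z)^{-1}$ in the Laurent expansion of $(1-zK)^{-1}g_Y$ at that point. The coefficient of $\mu^j$ in $\Gamma^{XY}_j$ is then
\begin{equation}
c^{XY}=\Gamma^X\Phi_X(f_Y)/\mu\ \ge0.
\label{eq:c}
\end{equation}
Its coefficient in $q_w(Y_j)$, for $w\in\Omega$, is $c_{wY}=\Phi_w(f_Y)\ge0$.

\subsubsection{Factorization}

We show that the functions $f_Y$ span a space of dimension at most one. Take two types $Y\ne Y'$ and two points $w,w'\in\Omega$. Define
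\[
Q_{wY}(z)=\sum_{j\in\mathbb Z}q_w(Y_j)z^j .
\]
On the unit circle $|Q_{wY}|\le1$. The terms with $j<0$ sum to a function that is analytic for $|z|>1$ and continuous up to the circle. The others sum to a meromorphic function with no poles in $|z|\le1$. So $Q_{wY}$ is meromorphic for $|z|>1$, with singular part $c_{wY}/(1-\mu z)$ at $1/\mu$.

Now modify the dynamics. Whenever the particle touches a trap $Y_m$, restart it with probability $1/2$ at $w$ shifted by $m$ periods, and stop it otherwise. Traps of other types always stop it. For a start at $w'$, the probabilities of ending in $Y'_j$ have the generating function
\begin{equation}
\widetilde Q=Q_{w'Y'}+\frac{Q_{w'Y}\,Q_{wY'}}{2-Q_{wY}} .
\label{eq:restart}
\end{equation}

On the lattice, the restart is a leftward move into the lower half-plane, so Lemma~3 still applies. The lattice probabilities converge to $q_w(Y_j)$, which sum to one over all traps, so they converge in $\ell^1$. The Fourier coefficients of Eq.~\eqref{eq:restart} therefore converge too, and those with $j\ge0$ form a moment sequence.

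The function $\widetilde Q$ is meromorphic for $|z|>1$, and is analytic just outside the unit circle and continuous up to it. Its terms with $j<0$ are analytic for $|z|>1$. Consequently its poles in $|z|>1$ are those of the generating function of a moment sequence. They are simple and have nonnegative coefficients.

If $c_{wY}>0$, the coefficient of $(1-\mu z)^{-1}$ in Eq.~\eqref{eq:restart} is $c_{w'Y'}-c_{w'Y}c_{wY'}/c_{wY}$, and this must be nonnegative. If $c_{wY}=0$, then $c_{w'Y}c_{wY'}=0$, since otherwise $\widetilde Q$ would have a pole of order at least two. In both cases
\[
c_{wY}\,c_{w'Y'}-c_{wY'}\,c_{w'Y}\ge0 .
\]
Exchanging $Y$ and $Y'$ gives the opposite inequality, so this determinant vanishes for all $w,w'\in\Omega$. Hence some nontrivial combination $f$ of $f_Y$ and $f_{Y'}$ satisfies $\Phi_w(f)=0$ throughout $\Omega$.

The function $u(w)=\Phi_w(f)$ is a smooth solution of $Lu=0$ in the full strip $-\delta<\varphi<0$. The coefficients of $L$ are analytic, and every graph $v=v(\varphi)$ is noncharacteristic. By Holmgren's theorem, a solution that vanishes on one side of such a curve vanishes near it~\cite[Theorem~8.6.5]{Hormander90}. Sweeping narrow downward-opening parabolas up from $\Omega$ shows that $u=0$ in the full strip. Letting $\varphi\uparrow0$ at fixed $v>0$ gives $f=0$.

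Any two of the $f_Y$ are thus linearly dependent. By Eq.~\eqref{eq:c}, the nonnegative matrix $c^{XY}$ has rank one, and it can be written as $a_i^Xb_i^Y$ with nonnegative factors. This proves Eq.~\eqref{eq:main}.

\subsubsection{The leading channel}

Let $z_Y$ be the radius of convergence of $\Psi_Y(z)=\sum_jz^jK^jg_Y$ in $\mathcal B_\beta$. All rates are positive, so $\rho^{XY}$ has a positive atom, and Eq.~\eqref{eq:qX} bounds $z_Y$ from above independently of $\beta$. For large $\beta$, Lemma~4 shows that $\Psi_Y$ has a pole on the circle $|z|=z_Y$. Positivity gives $\|\Psi_Y(z)\|\le\|\Psi_Y(|z|)\|$, so $z_Y$ itself is a pole. Its leading coefficient, obtained as a limit $z\uparrow z_Y$, is nonzero and nonnegative, so no $\Phi_X$ annihilates it. The largest atom of $\rho^{XY}$ is therefore $1/z_Y$ for every $X$.

To compare two types, surround $Y'_0$ by a small rectangle that lies in its cell and avoids the other traps. A path to $Y'_0$ must cross the boundary of this rectangle. There $q_w(Y_0)$ is at least some $c>0$, by (a) and (b). Hence $g_Y\ge c\,g_{Y'}$ and $z_Y\le z_{Y'}$. By symmetry all $z_Y$ coincide, so $\mu_1$ is an atom of every $\rho^{XY}$. $\square$

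\subsection{Fractional jumps and the single-well description}
\label{sec:frac}

We return to the double well and the notation~\eqref{eq:dict}. Increasing $n$ by two keeps a jump in its family. Each family is completely monotone by Eq.~\eqref{eq:main}, meaning that its finite differences of all orders alternate in sign. In particular, the Cauchy--Schwarz inequality gives, for $X=A,B$ and all $n\ge1$,
\begin{equation}
0<\frac{\Gamma^X_{n+2}}{\Gamma^X_n}\le\frac{\Gamma^X_{n+4}}{\Gamma^X_{n+2}}\le\mu_1<1 .
\label{eq:ratios}
\end{equation}
Inversions like those found in Ref.~\cite{Zonda24} can thus occur only between different families. The inversion $\Gamma^X_{n+2}>\Gamma^X_n$ is impossible at any parameters. Even when a running state makes the mean jump very long, the shortest jump of a family is the most frequent. Two consecutive rates of a family also bound all later ones:
\[
\Gamma^X_{n+2r}\ge\Gamma^X_n\big(\Gamma^X_{n+2}/\Gamma^X_n\big)^r,\qquad r\ge1 .
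\]

The factorization ties the fractional jumps to the integer ones. In every channel the amplitudes satisfy $c^{AB}c^{BA}=c^{AA}c^{BB}$. For long jumps the leading channel dominates, with a relative error of order $(\mu_2/\mu_1)^j$. Therefore
\begin{equation}
\lim_{j\to\infty}\frac{\Gamma^A_{2j+1}}{\Gamma^A_{2j}}
=\lim_{j\to\infty}\frac{\Gamma^B_{2j}}{\Gamma^B_{2j-1}}
=\frac{b_1^B}{b_1^A}\in(0,\infty).
\label{eq:limit}
\end{equation}
Fractional jumps keep a nonzero share at all lengths. The ratios $\Gamma^A_3/\Gamma^A_2$ and $\Gamma^B_2/\Gamma^B_1$, both found to exceed one in Ref.~\cite{Zonda24}, are the first terms of two sequences with the same limit. Equivalently,
\begin{equation}
\frac{\Gamma^A_{2j+1}\,\Gamma^B_{2j-1}}{\Gamma^A_{2j}\,\Gamma^B_{2j}}\longrightarrow1 .
\end{equation}
However much the two fractional rates differ, their geometric mean approaches that of the integer rates.

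This is an exact counterpart of the single-well reduction. Within a channel, the starting well, the number of periods crossed and the final well are independent. The length follows a geometric law that carries no information about the type of either well. In Ref.~\cite{Zonda24} the reduction relied on one well being short-lived. The factorization holds whatever the two lifetimes are.

\subsection{Fano factor}
\label{sec:fano}

Finally, we insert the rates into the two-state master equation of Ref.~\cite{Zonda24}, with backward jumps neglected. This equation treats jumps as instantaneous and memoryless. The bound below concerns its Fano factor $F=S/(2\pi\langle v\rangle)$, where $S$ is the zero-frequency velocity noise.

Let $\nu$ be the total jump frequency, $l$ the mean jump length in periods, and $\theta$ the share of fractional jumps. Then $\langle v\rangle=2\pi\nu l$. The two-state Poisson equation provides a shift of the $B$ positions relative to the $A$ positions for which $\varphi-\langle v\rangle\tau$ is a martingale. Such a shift changes neither $\langle v\rangle$ nor $S$. With lengths measured after the shift, $S/(2\pi)^2\nu$ is the mean squared jump length.

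A jump then has length $s_{XY}+(j-j_0)$, with $s_{AA}=s_{BB}=1$ and $s_{AB}+s_{BA}=1$. The two fractional families are equally frequent in the stationary state, so the mean of $s$ is $1-\theta/2$. In a channel with ratio $\mu$, the variable $j-j_0$ is geometric, with mean $m=\mu/(1-\mu)$ and variance $m(1+m)$. The excess $\epsilon^{XY}$ is a channel with $m=0$.

All channel weights are nonnegative, and the mean of $m$ is $\bar m=l-1+\theta/2$. Jensen's inequality gives
\[
lF=\E(s+m)^2+\E\,m(1+m)\ \ge\ l^2+\bar m(1+\bar m),
\]
that is,
\begin{equation}
F\ \ge\ 2l-1+\theta-\frac{\theta(2-\theta)}{4l}.
\label{eq:fano}
\end{equation}
Without the theorem, the same argument gives only $F\ge l$.

The right-hand side equals $1/2$ for single fractional jumps ($l=1/2$, $\theta=1$) and $1$ for single $2\pi$ jumps ($l=1$, $\theta=0$). These are the two plateaus of Ref.~\cite{Zonda24}. For $l\gg1$ it is asymptotic to $\langle v\rangle/(\pi\nu)$. This is the dichotomous switching formula of Refs.~\cite{Zonda15,Zonda24} in the range where the running state is rarely occupied, with $\nu$ as the escape rate. At given $\nu$ and $l\gg1$, that formula is therefore, to leading order, the least noise that the jumps can produce in the master equation.

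\section{Conclusion}

We have shown that the positional-jump rates of a Langevin particle in a tilted periodic potential are exact sums of geometric channels, at any damping, temperature and tilt. The channels are common to fractional and integer jumps, and each amplitude splits into an escape factor and a retrapping factor. The result holds for any finite number of wells per period, including one. Analyticity of the potential enters only in the factorization.

The law replaces observations at selected parameters by statements that hold for all of them. It identifies which inversions of the rates are impossible, fixes the relation between long fractional and integer jumps, and bounds the Fano factor of the master equation. Inequalities~\eqref{eq:ratios} can be tested on recorded phase slips without any fitted parameter.

The theorem determines the form of the rates, but it does not give $\mu_i$, $a_i^X$ or $b_i^Y$ in closed form, and we have not decided whether $\epsilon^{XY}$ vanishes. It concerns rates counted along trajectories. Rates reconstructed from two slow eigenvalues, as in Ref.~\cite{Zonda24}, agree with these to the extent that the Markovian master equation is valid, and we have not estimated that error.

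\end{document}
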